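\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheoremstyle{restated}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1}\thmnote{ #3}}
\theoremstyle{restated}
\newtheorem{thmn}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Fin}{Fin}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
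\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{On higher cotangent cohomology of Stanley--Reisner rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cotangent cohomology, Stanley--Reisner ring, flag complex, hypergraph}
\subjclass[2020]{13D03, 13F55 (Primary). 14B07, 05E45 (Secondary).}

\begin{abstract}
The cotangent cohomology modules $T^i$ of a Stanley--Reisner ring have been described topologically for $i\le 2$, and for $i\le 4$ if the simplicial complex is flag. We describe them for all $i\geq 2$, for every monomial quotient in characteristic zero, by spaces of connected coloured hypergraphs. For flag complexes we obtain a cochain complex whose length does not depend on $i$, and we prove a vanishing conjecture of Ilten, Meazzini and Petracci. As an application, a Stanley--Reisner ring is a complete intersection as soon as $T^i=0$ for one positive $i\notin\{1,2,3,4,6,8\}$. All six exceptions occur.
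\end{abstract}

\maketitle

\section{Introduction}
Our aim is to read off the cotangent cohomology of a Stanley--Reisner ring from the combinatorics of its non-faces. Beyond the first few degrees these modules are hard to compute for most rings, but for monomial rings one construction describes all of them.

\subsection{Cotangent cohomology of simplicial complexes}
Let $\kk$ be a field of characteristic zero and let $K$ be a simplicial complex with finite vertex set $V$. Its \emph{Stanley--Reisner ring} is
\[
S_K:=\kk[x_v \mid v\in V]\,\big/\,\big(\textstyle\prod_{v\in f}x_v \;\big|\; f\notin K\big).
\]
A \emph{Koszul--Tate resolution} of a $\kk$-algebra $S$ is a quasi-isomorphism $P\to S$ from a non-negatively graded differential algebra which is free as a graded-commutative algebra. For an $S$-module $M$, the \emph{cotangent cohomology} is
\[
T^i(S,M):=H^i(\Der_\kk(P,M)).
\]
It is independent of $P$, see \cite{Qui}. We write $T^i(S):=T^i(S,S)$ and $T^i(K):=T^i(S_K)$. The module $T^1$ classifies first order deformations of $\Spec S$, the module $T^2$ contains the obstructions, and the higher ones govern derived deformations. For a monomial quotient they are graded by \emph{weights} $c\in\ZZ^V$. We write $c=a-b$, where $a,b\in\NN^V$ have disjoint supports. We put $|b|:=\sum_v b_v$ and denote the unit vectors by $e_v$.

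\subsection{Known descriptions}
Altmann and Christophersen \cite{AC} identified $T^1_c(K)$ and $T^2_c(K)$ with relative cohomology groups of subsets of the cone over $K$. Their formulas have been used to find unobstructed spheres \cite{CI}, and $T^2$ has recently been computed for all matroids \cite{Wang}.

The modules with $i\ge3$ were studied by Ilten, Meazzini and Petracci \cite{IMP}, using the arborescent resolutions of Hancharuk, Laurent-Gengoux and Strobl. They prove the following \emph{localization formula} for $i\geq 1$:
\begin{equation}\label{loc}
T^i_{a-b}(K)\cong
\begin{cases}
T^i_{-b}(\lk(\supp a,K)) & \text{if }\supp a\in K,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
They point out that subsets of the cone over $K$ cannot describe all $T^i$, since these can be non-zero for arbitrarily large $i$, and they give descriptions for special $b$. For a \emph{flag} complex, that is, one whose minimal non-faces have two elements, this determines $T^3$ and $T^4$. They also show for flag complexes that $T^i_{a-b}=0$ if $|b|>i+1$. They conjecture that the same holds for $|b|=i+1$ and prove it up to $i=4$. Here one has to take $i\ge 2$, as $\kk[x,y]/(xy)$ shows.

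\subsection{Studying cotangent cohomology in terms of hypergraphs}
In Proposition~\ref{resolution} we construct a Koszul--Tate resolution of an arbitrary monomial quotient. Its generators are the connected hypergraphs whose edges are copies of the generators of the ideal. To a weight $c$ we then attach a pair $(X_c,Y_c)$ of finite simplicial complexes with an action of a product $G$ of symmetric groups (Definition~\ref{pair}). The pair depends on an auxiliary integer $N$.

\begin{thmn}[\ref{main}]
Let $S$ be a monomial quotient and let $\mu$ be the largest exponent in a minimal generator of its ideal. For $i\ge2$, $c\in\ZZ^V$ and $N\ge\mu(i+1)$,
\[
T^i_c(S)\cong H^{i-1}\big(|X_c|/G,\,|Y_c|/G;\,\kk\big).
\]
\end{thmn}

\noindent Two earlier constructions are close to our resolution. Berglund \cite{Ber} uses connected sets of generators to compute the minimal model of a monomial ring in squarefree weights. Dotsenko and Khoroshkin \cite{DK} resolve monomial operads by marking occurrences of the relations. The signs are the usual ones for graph complexes.

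For flag complexes we use Koszul duality instead. In Theorem~\ref{flag} we compute $T^i_{-b}(K)$ for all $i$ at once by a complex with $\dim K+2$ finite-dimensional terms. This settles the conjecture above. It also replaces the bound $b_v\le i-2$, proved in \cite{IMP} for $i\ge3$, by one which is sharp for all $i\ge4$.

\begin{thmn}[\ref{vanishing}]
Let $K$ be a flag complex and $i\ge2$. If $T^i_{a-b}(K)\ne0$, then $|b|\le i$ and $b_v\le i/2$ for all $v$.
\end{thmn}

\noindent Finally we ask which of the modules $T^i(K)$ can vanish. For a complete intersection, $T^i=0$ for all $i\ge 2$. For any other local ring, Halperin \cite{Hal} proved that the cotangent cohomology with coefficients in the residue field is non-zero in all positive degrees. With coefficients in the ring there are gaps, for instance $T^2=T^3=T^4=0$ for the pentagon \cite{IMP}. We determine where gaps can occur, without assuming that $K$ is flag.

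\begin{thmn}[\ref{gaps}]
Let $i\ge1$. There is a simplicial complex $K$ such that $T^i(K)=0$ and $S_K$ is not a complete intersection if and only if $i\in\{1,2,3,4,6,8\}$.
\end{thmn}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Characterization of the cotangent cohomology of a monomial ring}

Throughout this section $R=\kk[x_v\mid v\in V]$, the ideal $0\ne I\subsetneq R$ is monomial, and $S=R/I$.

\subsection{Coloured hypergraphs}
A \emph{coloured set} is a finite set $B$ with a map $B\to V$. Its \emph{weight} $\wt B\in\NN^V$ counts the elements of each colour. We let $E(B)$ be the set of subsets $e\subseteq B$ for which $x^{\wt e}$ is a minimal generator of $I$. Thus
\begin{equation}\label{edges}
E(B)\neq\emptyset\iff x^{\wt B}\in I .
\end{equation}

\begin{defn}
\begin{enumerate}
\item[]
\item A \emph{hypergraph} is a pair $\Gamma=(B,E)$ of a coloured set $B$ and a set of \emph{edges} $E\subseteq E(B)$. Its weight is $\wt\Gamma:=\wt B$. Isomorphisms preserve colours.
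\item An \emph{orientation} of $\Gamma$ is an ordering of $E$. An automorphism is \emph{odd} if it induces an odd permutation of $E$.
\item Let $c\in\ZZ^V$. A \emph{$c$-hypergraph} is a connected hypergraph $\Gamma$ with at least one edge such that $\wt\Gamma+c\in\NN^V$ and $x^{\wt\Gamma+c}\notin I$.
\end{enumerate}
\end{defn}

\subsection{Description of the homogeneous pieces}
Fix $N\ge1$ and colour $B_N:=V\times\{1,\dots,N\}$ by the first coordinate. Let $G\cong(\mathfrak S_N)^V$ be its automorphism group. A non-empty set $E\subseteq E(B_N)$ defines a hypergraph $\Gamma_E:=(\bigcup E,E)$.

\begin{defn}\label{pair}
Let $\cX_c$ be the family of those $E\subseteq E(B_N)$ for which $\Gamma_E$ is a $c$-hypergraph. Let $X_c$ be the simplicial complex of all subsets of members of $\cX_c$, and let $Y_c:=X_c\setminus\cX_c$.
\end{defn}

\noindent We will see in Lemma~\ref{convex} that $Y_c$ is a subcomplex of $X_c$. Both are stable under $G$.

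\begin{thm}\label{main}
Let $\mu$ be the largest exponent in a minimal generator of $I$. For $i\ge2$, $c\in\ZZ^V$ and $N\ge\mu(i+1)$,
\[
T^i_c(S)\cong H^{i-1}(X_c,Y_c;\kk)^G\cong H^{i-1}\big(|X_c|/G,\,|Y_c|/G;\,\kk\big).
\]
\end{thm}

\noindent Invariant cochains vanish on hypergraphs with an odd automorphism, which shortens computations considerably.

\begin{ex}
Let $K$ be the hexagon with vertices $1,\dots,6$ in cyclic order, and let $c=-e_1-e_4$. A $c$-hypergraph is a connected graph whose edges join distinct non-adjacent colours. It has a vertex of colour $1$ and a vertex of colour $4$, and the colours of its other vertices form a face of $K$. Those with at most three edges and no odd automorphism are the paths
\[
14,\qquad 314,\quad 514,\quad 142,\quad 146,\qquad 3142,\quad 5146 .
\]
Orient them so that the edge $14$ comes first, and let $\lambda_3,\lambda_5,\lambda_2,\lambda_6$ be the values of a cochain on the four paths with two edges. The cocycle conditions are $\lambda_2=\lambda_3$ and $\lambda_5=\lambda_6$, and the coboundaries are the constants. Hence $T^2_c(K)\cong\kk$, in agreement with \cite{AC}.
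\end{ex}

\subsection{Proof of Theorem \ref{main}}
We first check that $Y_c$ is a subcomplex. Then we construct the resolution and compare its derivations with simplicial cochains.

\begin{lem}\label{convex}
If $E''\subseteq E'\subseteq E$ and $E'',E\in\cX_c$, then $E'\in\cX_c$. In particular, $Y_c$ is a subcomplex of $X_c$.
\end{lem}

\begin{proof}
We have $0\le\wt\Gamma_{E''}+c\le\wt\Gamma_{E'}+c\le\wt\Gamma_E+c$, so $E'$ satisfies the condition on the weight. If some $e\in E$ were disjoint from $\bigcup E''$, then
\[
\wt e\le\wt\Gamma_E-\wt\Gamma_{E''}\le\wt\Gamma_E+c,
\]
and $x^{\wt\Gamma_E+c}$ would lie in $I$. So every edge of $E'$ meets the connected hypergraph $\Gamma_{E''}$, and $\Gamma_{E'}$ is connected.

Every $E'\in Y_c$ is contained in a member of $\cX_c$. By the first assertion it contains no member of $\cX_c$, which proves the second.
\end{proof}

Let $P$ be the vector space spanned by the oriented hypergraphs, where isomorphic ones are identified and reordering the edges multiplies by the sign of the permutation. The degree of a hypergraph is its number of edges. The product is the disjoint union, with concatenated orientation, and
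\[
d(B;e_1,\dots,e_j):=\sum_{l=1}^j(-1)^{l-1}(B;e_1,\dots,\widehat{e_l},\dots,e_j).
\]
Note that $d$ deletes no vertices, so it preserves weights. This makes $P$ a graded-commutative differential algebra. We identify $P_0$ with $R$ by sending a hypergraph $\Gamma$ without edges to $x^{\wt \Gamma}$.

\begin{prop}\label{resolution}
The algebra $P$ is a Koszul--Tate resolution of $S$. It has one free generator for each isomorphism class of connected hypergraphs without odd automorphisms.
\end{prop}

\begin{proof}
The isomorphism classes of hypergraphs without odd automorphisms, each with a chosen orientation, form a basis of $P$. The automorphism group of a hypergraph is generated by the automorphisms of its components and by exchanges of two isomorphic components. So there is no odd automorphism exactly when no component has one and no component with an odd number of edges is repeated. This is the monomial basis of the free graded-commutative algebra on the stated generators.

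Fix a coloured set $B$ of weight $b$. The part of $P$ of weight $b$ is the complex of coinvariants, under the automorphisms of $B$, of the exterior algebra on $E(B)$ with the differential $e\mapsto1$. This exterior algebra is exact if $E(B)\ne\emptyset$, and it equals $\kk$ otherwise. Taking coinvariants under a finite group is exact in characteristic zero. By \eqref{edges}, the map $P\to S$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $j\ge1$. By Proposition~\ref{resolution}, a derivation $\varphi\colon P\to S$ of degree $j$ and weight $c$ is given by its values
\[
\varphi(\Gamma)=\lambda(\Gamma)\,x^{\wt\Gamma+c}
\]
on the $c$-hypergraphs with $j$ edges. It vanishes on all other connected hypergraphs. Here $\lambda$ can be any $\kk$-valued function which is invariant under isomorphisms and alternating in the orientation. We extend $\lambda$ by zero to all hypergraphs.

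Let $\Gamma$ be a $c$-hypergraph with edges $e_1,\dots,e_{j+1}$. Let $\Gamma_l$ be obtained by deleting $e_l$ and then all vertices which lie in no edge. The $l$-th term of $d\Gamma$ is $(-1)^{l-1}x^{\wt\Gamma-\wt\Gamma_l}\,\Gamma_l$. If $\Gamma_l$ is disconnected, it is a product of two elements of positive degree. These act as zero on $S$, so $\varphi(\Gamma_l)=0$. Therefore $\varphi\circ d$ corresponds to the function
\[
\Gamma\longmapsto\sum_{l=1}^{j+1}(-1)^{l-1}\lambda(\Gamma_l).
\]

A $c$-hypergraph with $j\le i+1$ edges has at most $N$ vertices of each colour, so it is isomorphic to some $\Gamma_E$. Every isomorphism $\Gamma_E\to\Gamma_{E'}$ extends to an element of $G$. Hence, for $1\le j\le i+1$, the functions $\lambda$ are the $G$-invariant relative $(j-1)$-cochains of $(X_c,Y_c)$, and the formula above is the simplicial coboundary. Since $i\ge2$, these degrees suffice to compute $T^i$. Taking invariants is exact, which gives the first isomorphism. The second one is the transfer isomorphism for a finite group in characteristic zero.
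\end{proof}

\begin{rem}
If $I$ is generated in degrees at most $\delta$, then a connected hypergraph with $i$ edges has at most $(\delta-1)i+1$ vertices. So for $i\ge2$ we have $T^i_{a-b}(S)=0$ whenever $|b|>(\delta-1)i+1$. For flag complexes this is the bound from \cite{IMP}.
\end{rem}

\section{On the case of flag complexes}\label{flagsection}

In this section $K$ is a flag complex and $S=S_K$. We begin with the Lie superalgebra which is Koszul dual to $S$. We then determine how a face of $K$ acts on it (Lemma~\ref{free}), and we assemble the faces in Theorem~\ref{flag}. The conjecture from \cite{IMP} becomes a statement about the centre, and we prove it in Theorem~\ref{vanishing}. We write $N[v]$ for the set consisting of $v$ and its neighbours in $K$.

\subsection{Koszul duality}
Let $L$ be the Lie superalgebra with odd generators $y_v$ for $v\in V$ and relations $[y_u,y_v]=0$ for $u\in N[v]$. Its enveloping algebra is
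\[
U=\kk\langle y_v\mid v\in V\rangle\,\big/\,\big(y_v^2\ \ (v\in V),\quad y_uy_v+y_vy_u\ \ (\{u,v\}\in K)\big).
\]
Both are $\NN^V$-graded. We put $L^{(j)}:=\bigoplus_{|b|=j}L_b$. By the Poincar\'e--Birkhoff--Witt theorem, $L$ is a graded direct summand of $U$ for the adjoint action of $L$.

By Fr\"oberg's theorem \cite{Fr}, $S$ is a Koszul algebra, and its Koszul dual is $U$. Hence $\Ext_U(\kk,\kk)=S$, with weight $a$ in cohomological degree $|a|$, see \cite{PP}. This Ext algebra is the cohomology of the Chevalley--Eilenberg algebra of $L$. Give the generators dual to $L_b$ the homological degree $|b|-1$. Then a product of $p$ generators of total weight $a$ has degree $|a|-p$, so the Chevalley--Eilenberg algebra is a Koszul--Tate resolution of $S$. Its differential is dual to the bracket. We obtain the standard description of $T^i(S,M)$ as the cohomology of the complex $M\otimes L$, which has $M\otimes L^{(i+1)}$ in degree $i$ and differential
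\begin{equation}\label{twisted}
m\otimes\zeta\longmapsto\sum_{v\in V}x_vm\otimes[y_v,\zeta].
\end{equation}
The element $x^a\otimes\zeta$ with $\zeta\in L_b$ has weight $a-b$.

We regard monomials in $U$ as words in the alphabet $V$. Two words are \emph{equivalent} if they differ by exchanges of consecutive letters which form an edge of $K$. A word is \emph{reduced} if, for every $v$, any two occurrences of $v$ are separated by a letter outside $N[v]$. Equivalent words agree in $U$ up to sign, and the words which are not reduced vanish. The classes of reduced words form a basis of $U$. An occurrence of $v$ is \emph{initial} if all earlier letters are neighbours of $v$, and \emph{final} if all later letters are. In a reduced word, an occurrence of $v$ which is not initial is preceded by a letter outside $N[v]$, and similarly for final occurrences.

\begin{lem}\label{support}
Let $|b|\ge2$ and $L_b\neq0$. Then the non-edges of $K$ form a connected graph on $\supp b$, and $b_v\le|b|/2$ for all $v$. In particular, $\supp b\not\subseteq N[v]$ for every $v\in\supp b$.
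\end{lem}

\begin{proof}
If this graph is disconnected, then the generators in $\supp b$ split into two commuting sets, and all brackets of weight $b$ vanish. Now fix $v$. Since $(\ad y_v)^2=0$, the subalgebra generated by the $y_u$ and $[y_v,y_u]$ with $u\ne v$ is an ideal. The quotient is spanned by $y_v$, so this ideal contains $L_b$. This gives $b_v\le|b|-b_v$. In particular $\supp b$ has at least two elements, so the connected graph has no isolated vertex.
\end{proof}

\subsection{The action of a face}
Let $f\in K$. The operators $\ad y_v$ with $v\in f$ anticommute and have square zero. So they define an action of an exterior algebra $\Lambda_f$ on $U$ and on $L$. For $b\in\NN^V$ let $U_{b,f}$ be the sum of the $U_{b'}$ for which $b'$ agrees with $b$ outside $f$, and define $L_{b,f}$ in the same way. These are finite-dimensional $\Lambda_f$-modules. We also set
\[
L_b^f:=\{\zeta\in L_b\mid [y_v,\zeta]=0\text{ for all }v\in f\},
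\]
and we abbreviate $L_b^{\{v\}}$ and $L_b^{\{u,w\}}$ to $L_b^v$ and $L_b^{uw}$. The proof of the next lemma adapts the double coset decomposition of a right-angled Coxeter group.

\begin{lem}\label{free}
Let $g=\{v\in f\mid\supp b\subseteq N[v]\}$. The operators $\ad y_v$ with $v\in g$ vanish on $L_{b,f}$, and $L_{b,f}$ is a free $\Lambda_{f\setminus g}$-module.
\end{lem}

\begin{proof}
If $v\in g$, then $y_v$ anticommutes with every letter occurring in $U_{b,f}$. This gives the first claim. A direct summand of a free module over the local algebra $\Lambda_{f\setminus g}$ is free, so it suffices to prove the second claim for $U_{b,f}$.

From a reduced word in $U_{b,f}$ delete all initial and all final occurrences of letters of $f$, and call the result its \emph{core}. A surviving occurrence of $v\in f$ is preceded and followed by letters outside $N[v]$. These letters are not in $f$, so they survive too. Thus a core $\omega$ has no initial or final letter from $f$. For each $v\in f\setminus g$ it contains a letter outside $N[v]$. It follows that the words
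\[
\alpha\,\gamma\,\omega\,\beta\qquad(\alpha,\beta\subseteq f\setminus g,\quad\gamma\subseteq g)
\]
are reduced, and up to equivalence they are all the words with core $\omega$. They are pairwise inequivalent, because their initial letters in $f$ form $\alpha\cup\gamma$ and their final letters in $f$ form $\beta\cup\gamma$.

For $v\in f\setminus g$ put $l_v(\theta)=y_v\theta$ and $r_v(\theta)=(-1)^{|\theta|}\theta y_v$, where $|\theta|$ is the length of the word $\theta$. All these operators anticommute and have square zero. By the previous paragraph, $U_{b,f}$ is free over the exterior algebra on the $l_v$ and $r_v$, with the words $\gamma\omega$ as a basis. Hence it is free over the subalgebra generated by the operators $l_v-r_v=\ad y_v$.
\end{proof}

Let $\ell(t):=\sum_b(\dim L_b)\,t^b$ and $p_v:=t_v/(1+t_v)$, and let $[t^b]$ denote the coefficient of $t^b$.

\begin{cor}\label{socle}
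\begin{enumerate}
\item[]
\item If $\supp b\not\subseteq N[v]$, then $L_b^v=[y_v,L_{b-e_v}]$. This space is zero if $b_v=0$.
\item If $\supp b\not\subseteq N[v]$ for all $v\in f$, then $\dim L_b^f=[t^b]\,\ell(t)\prod_{v\in f}p_v$.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases Lemma~\ref{free} applies with $g=\emptyset$. On a free $\Lambda_{\{v\}}$-module the kernel of $\ad y_v$ equals its image. The module $\Lambda_f$ has Hilbert series $\prod_{v\in f}(1+t_v)$, and its socle has Hilbert series $\prod_{v\in f}t_v$.
\end{proof}

\begin{prop}\label{oneface}
Let $|b|\ge2$ and regard $R_f:=\kk[x_v\mid v\in f]$ as a quotient of $S$. Then $T^i(S,R_f)_{-b}$ equals $L_b^f$ for $i=|b|-1$, and it vanishes for all other $i$.
\end{prop}

\begin{proof}
We have to compute the cohomology of $\bigoplus_{a\in\NN^f}x^a\otimes L_{b+a}$. Let $g$ be as in Lemma~\ref{free}. If $a_v>0$ for some $v\in g$, then $L_{b+a}=0$ by Lemma~\ref{support}. So our complex is the part of weight $-b$ of $R_{f\setminus g}\otimes L_{b,f}$. By Lemma~\ref{free}, the latter is a direct sum of shifted copies of $R_{f\setminus g}\otimes\Lambda_{f\setminus g}$. This is the Koszul complex on the variables, whose cohomology lies in polynomial degree zero. So only the term $a=0$ carries cohomology, and the cocycles there are the elements of $L_b^f$.
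\end{proof}

\subsection{Description of the homogeneous pieces}
We now consider all faces at once, including the empty one. If $f\subseteq f'$, then $L_b^{f'}\subseteq L_b^f$.

\begin{defn}
Let $\cC^\bullet(K,b)$ be the complex with terms
\[
\cC^p(K,b):=\bigoplus_{f_0\subsetneq\dots\subsetneq f_p}L_b^{f_0}\qquad(0\le p\le\dim K+1),
\]
where the sum runs over chains of faces of $K$, and with differential
\[
(\delta\zeta)(f_0,\dots,f_{p+1})=\sum_{l=0}^{p+1}(-1)^l\zeta(f_0,\dots,\widehat{f_l},\dots,f_{p+1}).
\]
\end{defn}

\noindent Thus $\cC^\bullet(K,b)$ is a complex of $L_b$-valued cochains on the cone over the barycentric subdivision of $K$.

\begin{thm}\label{flag}
Let $K$ be a flag complex and $|b|\ge2$. Then for all $i$,
\[
T^i_{-b}(K)\cong H^{\,i+1-|b|}\big(\cC^\bullet(K,b)\big).
\]
\end{thm}

\begin{proof}
Put $M^p:=\bigoplus_{f_0\subsetneq\dots\subsetneq f_p}R_{f_0}$. We define a differential by the same formula as above, using the projections $R_{f_1}\to R_{f_0}$. If $\supp a\in K$, then the part of $M^\bullet$ of weight $a$ is the cochain complex of the poset of faces containing $\supp a$, and this poset has a least element. If $\supp a\notin K$, that part is zero. Hence $0\to S\to M^0\to M^1\to\cdots$ is exact.

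It follows that $T^i_{-b}(K)$ is the total cohomology of the double complex $(M^\bullet\otimes L)_{-b}$. By Proposition~\ref{oneface}, its cohomology for the differential \eqref{twisted} is concentrated in degree $|b|-1$, where it equals $\cC^\bullet(K,b)$.
\end{proof}

\begin{rem}\label{small}
The weights with $|b|\le1$ can be read off from \eqref{twisted}. If $\supp a\in K$ and $|a|\ge2$, then $L_a=0$. So $T^i_0(K)=0$ for $i\ge1$. In weight $-e_v$, a basis of $S\otimes L$ is given by the elements $\prod_{u\in f}x_u\otimes(\prod_{u\in f}\ad y_u)(y_v)$, where $f$ runs over the faces disjoint from $N[v]$. So $T^i_{-e_v}(K)$ is the reduced cohomology $\widetilde H^{i-1}$ of the subcomplex induced on $V\setminus N[v]$, as in \cite{IMP}. Together with \eqref{loc} and Theorem~\ref{flag}, this covers all weights.
\end{rem}

\subsection{Vanishing in the extremal weights}
The group $H^0(\cC^\bullet(K,b))=\bigcap_fL_b^f$ is the part of weight $b$ of the centre of $L$.

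\begin{prop}\label{centre}
A central element of $L$ of weight $b$ with $|b|\ge3$ is zero.
\end{prop}

\begin{proof}
Suppose that $0\ne\zeta\in L_b$ is central, and expand it in the basis of reduced words. For a word $\omega$ occurring in $\zeta$, let $\In(\omega)$ and $\Fin(\omega)$ be its sets of initial and of final letters. Both are faces of $K$.

Let $v\in\supp b\setminus\In(\omega)$. Then $v\omega$ is reduced and occurs in $y_v\zeta=\pm\zeta y_v$. So $v\omega$ is equivalent to $\omega'v$ for a word $\omega'$ occurring in $\zeta$. The last occurrence of $v$ in $v\omega$ belongs to $\omega$. Therefore $v\in\Fin(\omega)$, and $\omega'$ arises from $\omega$ by moving this occurrence to the front.

In particular $\supp b=\In(\omega)\cup\Fin(\omega)$. By Lemma~\ref{support}, the graph of non-edges on $\supp b$ is connected and has no isolated vertex. So it is bipartite, and $\In(\omega)$ and $\Fin(\omega)$ are the two classes of its unique bipartition. This holds for every word occurring in $\zeta$.

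Take $v\in\Fin(\omega)$ and $\omega'$ as above. As $v\in\In(\omega')$, we have $\In(\omega')=\Fin(\omega)$. Suppose that $v'\in\Fin(\omega)$ is different from $v$. Its first occurrence in $\omega$ is preceded by a letter outside $N[v']$. That letter is not $v$, so it still precedes $v'$ in $\omega'$. This contradicts $v'\in\In(\omega')$. Hence $\Fin(\omega)=\{v\}$. The same argument for $\omega'$ shows that the other class is a single vertex $u$. But the subalgebra generated by $y_u$ and $y_v$ is spanned by $y_u$, $y_v$ and $[y_u,y_v]$, so $L_b=0$. This is a contradiction.
\end{proof}

\begin{thm}\label{vanishing}
Let $K$ be a flag complex and $i\ge2$. If $T^i_{a-b}(K)\ne0$, then $|b|\le i$ and $b_v\le i/2$ for all $v$.
\end{thm}

\begin{proof}
Links of flag complexes are flag, so by \eqref{loc} we may assume that $a=0$. The claim is trivial for $|b|\le1$, so let $|b|\ge2$. Theorem~\ref{flag} gives $|b|\le i+1$ and $L_b\ne0$. If $|b|=i+1$, then $T^i_{-b}(K)$ is a piece of the centre, which vanishes by Proposition~\ref{centre}. So $|b|\le i$, and Lemma~\ref{support} gives $b_v\le i/2$.
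\end{proof}

\section{Non-vanishing beyond complete intersections}

We now apply Section~\ref{flagsection} to arbitrary simplicial complexes. Put
\[
J:=\{5,7\}\cup\{9,10,11,\dots\}.
\]
We show that $T^i(K)\ne0$ for all $i\in J$ unless $S_K$ is a complete intersection. Passing to links will reduce this to disconnected complexes, paths and polygons. The first two cases rest on a computation with three generators.

\subsection{Complexes with three vertices}
Let $u,v,w$ be three vertices of a flag complex, where $v$ is adjacent to neither $u$ nor $w$. Suppose first that $\{u,w\}$ is an edge. Put
\[
\xi:=[y_u,y_v],\qquad\eta:=[y_w,y_v],\qquad\sigma:=[y_u,\eta].
\]
The Jacobi identity gives the following table of brackets.
\begin{equation}\label{table}
\begin{array}{c|ccc}
&\xi&\eta&\sigma\\\hline
\ad y_u&0&\sigma&0\\
\ad y_w&-\sigma&0&0\\
\ad y_v&0&0&[\xi,\eta]
\end{array}
\end{equation}
So every bracket of length at least two in $y_u,y_v,y_w$ lies in the subalgebra generated by $\xi,\eta,\sigma$.

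\begin{lem}\label{three}
\begin{enumerate}
\item[]
\item If $\{u,w\}$ is an edge and $i\in J$, there is a weight $b$ with support $\{u,v,w\}$ and $|b|=i$ such that $L_b^v=0$ and $L_b^{uw}\neq L_b^u$.
\item If $\{u,w\}$ is not an edge and $i\ge4$, there is a weight $b$ with support $\{u,v,w\}$, $|b|=i$ and $b_u=\lfloor i/2\rfloor$ such that $L_b^w=0$ and $L_b^v\ne L_b$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We first show that the elements
\[
\xi=uv+vu,\qquad\sigma=uwv+uvw-wvu+vuw
\]
generate a free associative subalgebra of $U$. A product of $n$ of them is a combination of words $\theta_1v\theta_2\cdots v\theta_{n+1}$ with $\theta_j\in\{1,u,w,uw\}$. Keep only the words in which each of $\theta_1,\dots,\theta_n$ contains $u$. Reading from the left, we see that every factor $\xi$ must contribute $uv$, and every factor $\sigma$ must contribute $uwv$ or $uvw$. Order these words lexicographically by the indices $j$ for which $\theta_j$ contains $w$. The first one is obtained by always choosing $uwv$. It has coefficient $1$ and it determines the product. So distinct products are linearly independent.

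Put $\sigma_n:=(\ad\xi)^n\sigma=\xi^n\sigma-n\,\xi^{n-1}\sigma\xi+\cdots$. For $n\ge1$, the table \eqref{table} shows that $\xi^{n-1}\sigma^2$ has coefficient $-(n+1)$ in $[y_w,\sigma_n]$. For $n\ge2$ it follows that $\xi^{n-1}\sigma^3$ has coefficient $-(n+1)$ in
\[
[y_w,[\sigma,\sigma_n]]=[y_w,\sigma_n]\,\sigma-\sigma\,[y_w,\sigma_n].
\]
Hence the elements $\sigma_n$ with $n\ge1$ and $[\sigma,\sigma_n]$ with $n\ge2$ commute with $y_u$ but not with $y_w$. Their degrees $2n+3$ and $2n+6$ cover $J$. Let $b$ be the weight of one of them, so that $b_u=b_v$. Each of $\xi,\eta,\sigma$ contains $v$ at least as often as $u$. Therefore $L_{b-e_v}=0$, and $L_b^v=0$ by Corollary~\ref{socle}.

(2) Let $\zeta=(\ad y_u)(\ad y_v)(\ad y_u)\cdots(y_w)$, with $i-1$ alternating operators, and let $b$ be its weight. The element $[y_v,\zeta]$ contains the reduced word $vuvu\cdots w$ with coefficient $1$, so $\zeta\notin L_b^v$. The weight $b-e_w$ is supported on $\{u,v\}$ and has degree at least $3$. So $L_{b-e_w}=0$, and $L_b^w=0$ by Corollary~\ref{socle}.
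\end{proof}

\begin{ex}\label{sharp}
Let $K$ consist of the edge $\{u,w\}$ and the point $v$. Then $S=\kk[x_u,x_v,x_w]/(x_ux_v,x_wx_v)$ is the ring of a plane with a transversal line, and it is not a complete intersection. We claim that $T^i(K)=0$ for $i\in\{1,2,3,4,6,8\}$.

The links of the non-empty faces are simplices. By \eqref{loc} and Remark~\ref{small}, only the weights $-b$ with $|b|\ge2$ can contribute. For these, the sequence $0\to S\to R_{\{u,w\}}\oplus R_{\{v\}}\to\kk\to0$ and Proposition~\ref{oneface} give an exact sequence
\[
0\to T^{|b|-1}_{-b}\to L_b^{uw}\oplus L_b^v\to L_b\to T^{|b|}_{-b}\to0,
\]
and all other $T^i_{-b}$ vanish. The first term is a piece of the centre. It is zero by \eqref{table} and Proposition~\ref{centre}. So $T^1=0$. For $i\ge2$, we have $T^i=0$ exactly when $L^{(i)}$ is spanned by elements which commute with $y_v$ or with both $y_u$ and $y_w$.

All brackets in $\xi$ and $\eta$ commute with $y_v$. In degrees $2,3,4,6,8$, the remaining brackets are spanned by
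\[
\sigma,\qquad[\sigma,\sigma],\qquad[\xi,[\sigma,\sigma]],\qquad[\eta,[\sigma,\sigma]].
\]
These commute with $y_u$ and $y_w$, by \eqref{table} and the identity $[\sigma,[\sigma,\sigma]]=0$. This proves the claim.
\end{ex}

\subsection{Disconnected complexes}
In the next proposition $K$ need not be flag.

\begin{prop}\label{disconnected}
If $K$ is disconnected and has at least three vertices, then $T^i(K)\ne0$ for all $i\in J$.
\end{prop}

\begin{proof}
Write $K$ as a disjoint union of $K_1$ and $K_2$, where $K_1$ contains two vertices $u,w$ and $K_2$ contains a vertex $v$. The exact sequence
\begin{equation}\label{mv}
0\to S_K\to S_{K_1}\oplus S_{K_2}\to\kk\to0
\end{equation}
gives a connecting map $\partial_K\colon T^{i-1}(S_K,\kk)\to T^i(K)$. We show that $\partial_K\ne0$.

Suppose first that $V=\{u,v,w\}$. Then $K$ is flag, and $T^{i-1}(S_K,\kk)=L^{(i)}$. By \eqref{twisted}, the constant term of a cocycle in $S_{K_1}\otimes L$ commutes with $y_u$ and $y_w$. That of a cocycle in $S_{K_2}\otimes L$ commutes with $y_v$. So the kernel of $\partial_K$ on $L_b$ is contained in $(L_b^u\cap L_b^w)+L_b^v$. For the weights in Lemma~\ref{three}, this is a proper subspace of $L_b$.

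In general let $K'$ be the subcomplex induced on $\{u,v,w\}$. The inclusion $S_{K'}\to S_K$ has the retraction which sets the other variables to zero. This retraction maps \eqref{mv} to the corresponding sequence for $K'$. We restrict to $S_{K'}$ and apply the retraction to the coefficients. This gives a commutative diagram
\[
\begin{array}{ccc}
T^{i-1}(S_K,\kk)&\xrightarrow{\ \partial_K\ }&T^i(K)\\
\downarrow&&\downarrow\\
T^{i-1}(S_{K'},\kk)&\xrightarrow{\ \partial_{K'}\ }&T^i(K').
\end{array}
\]
The left vertical map is surjective because $S_{K'}$ is a retract of $S_K$. Since $\partial_{K'}\ne0$, we get $\partial_K\neq0$.
\end{proof}

\begin{rem}
For three isolated points, the same proof gives $T^i_{-b}\ne0$ with $|b|=i$ and $b_u=\lfloor i/2\rfloor$, for every $i\ge4$. So both bounds in Theorem~\ref{vanishing} are attained for these $i$.
\end{rem}

\subsection{Paths and polygons}
Let $K$ be a graph without triangles, with $n$ vertices and $m\ge1$ edges, and let $|b|\ge2$. The complex $\cC^\bullet(K,b)$ lies in degrees $0,1,2$. So the dimension of its first cohomology is at least the negative of its Euler characteristic. Counting chains by their smallest face, we obtain from Theorem~\ref{flag} that
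\begin{equation}\label{euler}
\dim T^{|b|}_{-b}(K)\ \ge\ \sum_{z\in V}(\deg z-1)\dim L_b^z-\sum_{f\text{ an edge}}\dim L_b^f-(m-n+1)\dim L_b .
\end{equation}

\begin{prop}\label{path}
If $K$ is a path with at least four vertices, then $T^i(K)\ne0$ for all $i\in J$.
\end{prop}

\begin{proof}
Let $w$ and $v$ be the two ends, and let $u$ be the neighbour of $w$. Choose $b$ as in Lemma~\ref{three}\,(1). If $z\notin\{u,v,w\}$, then $w\notin N[z]$, and so $L_b^z=0$ by Corollary~\ref{socle}. The right hand side of \eqref{euler} is therefore $\dim L_b^u-\dim L_b^{uw}$, which is positive.
\end{proof}

\begin{prop}\label{polygon}
If $K$ is an $n$-gon with $n\ge5$, then $T^i(K)\ne0$ for all $i\ge5$.
\end{prop}

\begin{proof}
Put $D:=\sum_{f\in K}(-1)^{|f|}\prod_{v\in f}p_v$. If $\supp b$ has at least four elements, then it is not contained in any $N[v]$. By Corollary~\ref{socle}\,(2), the inequality \eqref{euler} then reads
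\[
\dim T^{|b|}_{-b}(K)\ge-[t^b]\,\ell D .
\]
The series $D$ is the Hilbert series of $S$ evaluated at $-t$. So $1/D$ is the Hilbert series of $U$, by Koszul duality. The Poincar\'e--Birkhoff--Witt theorem gives
\begin{equation}\label{pbw}
-\log D=\sum_{|b|\text{ odd}}\dim L_b\,\log(1+t^b)-\sum_{|b|\text{ even}}\dim L_b\,\log(1-t^b).
\end{equation}

Let $z,u,u',v',v$ be five consecutive vertices. Set all other variables to zero, and compute modulo $t_{u'}^2$, $t_{v'}^2$ and $t_z^2$. Put $q:=t_ut_v$, $A:=1-p_u$ and $B:=1-p_v$. Then
\[
D=D_0-At_{u'}-Bt_{v'}-Ct_z+t_{u'}t_{v'},\qquad D_0:=1-p_u-p_v=(1-q)AB,
\]
where $C=D_0$ if $n=5$, and $C=A$ if $n\ge6$. By \eqref{pbw}, the series $h:=\ell+\log D$ consists of proper powers of monomials. So it involves only $t_u$ and $t_v$, and therefore $h=t_u+t_v+q+\log D_0$. We have $-\ell D=D\log D-hD$. Expanding around $D_0$, we find
\begin{align*}
-[t_{u'}t_{v'}]\,\ell D&=\log D_0+1+\frac{AB}{D_0}-h=1-t_u-t_v-q+\frac1{1-q},\\
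-[t_{u'}t_{v'}t_z]\,\ell D&=-\frac C{D_0}+\frac{ABC}{D_0^2}=\frac C{D_0}\cdot\frac q{1-q}.
\end{align*}
In the first series, $q^r$ has coefficient $1$ for $r\ge2$. So $T^{2r+2}(K)\ne0$ for $r\ge2$. In the second series, $C/D_0$ equals $1$ or $(1+t_v)/(1-q)$, so $q^r$ has coefficient $1$ or $r$ for $r\ge1$. So $T^{2r+3}(K)\ne0$ for $r\ge1$.
\end{proof}

\subsection{Arbitrary complexes}
We use the following theorem of Terai and Yoshida \cite{TY}. If $K$ is connected of dimension at least two, and $S_{\lk(v,K)}$ is a complete intersection for every vertex $v$, then $S_K$ is a complete intersection.

\begin{thm}\label{gaps}
Let $i\ge1$. There is a simplicial complex $K$ such that $T^i(K)=0$ and $S_K$ is not a complete intersection if and only if $i\in\{1,2,3,4,6,8\}$.
\end{thm}

\begin{proof}
Example~\ref{sharp} realizes the six values. Conversely, let $i\in J$ and suppose that $S_K$ is not a complete intersection. Choose $f\in K$ maximal such that $S_{\lk(f,K)}$ is not a complete intersection. By \eqref{loc}, every homogeneous piece of $T^i(\lk(f,K))$ is also one of $T^i(K)$. So we may replace $K$ by this link, and assume that the links of all vertices give complete intersections.

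If $K$ is disconnected, it has at least three vertices, since two points define a hypersurface. Then Proposition~\ref{disconnected} applies. If $K$ is connected, it is a graph by the theorem of Terai and Yoshida. Three or more isolated points do not define a complete intersection, so every vertex has degree at most two. Thus $K$ is a path or a polygon. Paths with at most three vertices and polygons with at most four vertices define complete intersections. In the remaining cases $T^i(K)\ne0$ by Propositions~\ref{path} and~\ref{polygon}.
\end{proof}

\begin{thebibliography}{Wan}

\bibitem[AC]{AC} K. Altmann and J. A. Christophersen, \emph{Cotangent cohomology of Stanley--Reisner rings}, Manuscripta Math. 115 (2004), 361--378.

\bibitem[Ber]{Ber} A. Berglund, \emph{Poincar\'e series of monomial rings}, J. Algebra 295 (2006), 211--230.

\bibitem[CI]{CI} J. A. Christophersen and N. Ilten, \emph{Degenerations to unobstructed Fano Stanley--Reisner schemes}, Math. Z. 278 (2014), 131--148.

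\bibitem[DK]{DK} V. Dotsenko and A. Khoroshkin, \emph{Quillen homology for operads via Gr\"obner bases}, Doc. Math. 18 (2013), 707--747.

\bibitem[Fr]{Fr} R. Fr\"oberg, \emph{Determination of a class of Poincar\'e series}, Math. Scand. 37 (1975), 29--39.

\bibitem[Hal]{Hal} S. Halperin, \emph{The non-vanishing of the deviations of a local ring}, Comment. Math. Helv. 62 (1987), 646--653.

\bibitem[IMP]{IMP} N. Ilten, F. Meazzini and A. Petracci, \emph{Higher cotangent cohomology for Stanley--Reisner rings}, arXiv:2606.16829 (2026).

\bibitem[PP]{PP} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem[Qui]{Qui} D. Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. 17, Amer. Math. Soc., 1970, 65--87.

\bibitem[TY]{TY} N. Terai and K. Yoshida, \emph{Locally complete intersection Stanley--Reisner ideals}, Illinois J. Math. 53 (2009), 413--429.

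\bibitem[Wan]{Wang} Q. Wang, \emph{Cotangent cohomology and higher-order obstructions of matroids}, arXiv:2610.20649 (2026).

\end{thebibliography}

\end{document}
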